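\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\stmod}{\underline{mod}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\La}{\Lambda}
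\newcommand{\hL}{\widehat\Lambda}
\newcommand{\hn}{\widehat\nu}
\newcommand{\Db}{\mathcal D^{\mathrm b}}
\newcommand{\U}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title[Beyond orbit algebras]{$d$-representation-finite self-injective algebras\\ beyond orbit algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darp\"o and Iyama constructed $d$-representation-finite self-injective algebras as orbit algebras of repetitive categories. They asked whether, in characteristic zero, all such algebras arise in this way, as they do for $d=1$ by Riedtmann's theorem. We show that the answer is negative for every $d\ge2$; previously, counterexamples were known for $d=3$.

We first extend their construction, by proving that every positive deformation of one of their algebras is again $d$-representation-finite. For each $d\ge2$ this yields an algebra with no non-trivial grading, which is therefore not even stably equivalent of Morita type to an orbit algebra. We also show that, for each $d\ge2$, the $d$-representation-finite orbit algebras are not closed under derived equivalence. No computer calculations are used.
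\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The self-injective algebras of finite representation type are completely known. Their classification goes back to Riedtmann, and takes the following form in terms of the repetitive category $\hL$ of an algebra $\La$ (see \cite{BLR} and \cite[Theorem~3.5]{Sk}).

\begin{thm}\label{riedtmann}
Over an algebraically closed field of characteristic different from $2$, every basic, connected, non-simple, representation-finite self-injective algebra is an orbit algebra $\hL/\phi$, where $\La$ is tilted of Dynkin type.
\end{thm}

In higher Auslander--Reiten theory, finite representation type is replaced by the existence of a $d$-cluster-tilting module. Algebras with such a module are called \emph{$d$-representation-finite}. Darp\"o and Iyama \cite{DI} proved that many orbit algebras $\hL/\phi$ have this property. They asked whether, in characteristic zero, there are any other self-injective examples \cite[Question~6.3]{DI}. If there were none, the subject would reduce to algebras of finite global dimension: by \cite{EH} and \cite{CDIM}, the algebra $\La$ underlying a $d$-representation-finite orbit algebra has finite global dimension and is twisted fractionally Calabi--Yau.

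Kringeland \cite{Kr} recently gave two counterexamples with $d=3$. Both are weighted surface algebras, and their properties are verified by computer. To our knowledge, no counterexample was known for any other value of $d$. This includes $d=2$, the case closest to the classical theory. We settle the question for all $d$.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic zero, and let $d\ge2$.
\begin{enumerate}
\item There is a connected $d$-representation-finite self-injective $k$-algebra that is not stably equivalent of Morita type, and hence not derived equivalent, to any orbit algebra.
\item There is a $d$-representation-finite orbit algebra that is derived equivalent to a basic $d$-representation-finite self-injective algebra which is not an orbit algebra.
\end{enumerate}
\end{thm}

The two parts correspond to the two ways in which an algebra can fail to be an orbit algebra. A basic self-injective algebra is an orbit algebra exactly when it has a grading with socle in degree one, and this grading can be chosen non-negative (Proposition~\ref{criterion}). In (a) there is no grading at all. In (b) there is one, but it cannot be made non-negative.

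Part (a) rests on an extension of the main construction of \cite{DI}. An orbit algebra is graded by its covering, and one can perturb its multiplication by terms of higher degree. We prove that every such perturbation of an algebra from \cite[Theorem~2.6]{DI} is still $d$-representation-finite. Perturbations of this kind are familiar from Riedtmann's non-standard algebras and from the deformed preprojective algebras of \cite{BES}, where they are associated with small characteristic. The main work is to find non-trivial ones in characteristic zero.

For $d\ge3$ we deform a Segre product of mesh categories by a product of two derivations, a device due to Gerstenhaber \cite{Ge}. For $d=2$ we add a socle term to the potential of a $3$-preprojective algebra of type $A$. This imitates the passage from a quasi-homogeneous singularity to one that is not quasi-homogeneous; compare \cite{HZ}. The required $2$-cluster-tilting subcategory comes from a derived equivalence with $kA_7\otimes kD_5$.

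We do not obtain a classification to replace Theorem~\ref{riedtmann}, and we do not address the finiteness conjecture \cite[Conjecture~6.2]{DI}.

The results are stated in Section~\ref{results}, and the general ones are proved in Section~\ref{proofs}. Section~\ref{examples} constructs the algebras in Theorem~\ref{main}(a), and Section~\ref{derived} those in Theorem~\ref{main}(b). Section~\ref{open} lists two remaining questions.

\section{Our results}\label{results}

Throughout, $k$ is an algebraically closed field of characteristic zero, and $d\ge2$. Algebras and modules are finite dimensional, and $D=\Hom_k(-,k)$. A module $M$ is \emph{$d$-cluster-tilting} if
\[
\add M=\{X\mid \Ext^i(M,X)=0 \text{ for } 0<i<d\}=\{X\mid \Ext^i(X,M)=0\text{ for }0<i<d\}.
\]
No bound on the global dimension is included in the term $d$-representation-finite.

\subsection{Basic construction}

Let $\La$ be a basic algebra. We regard $\hL$ as a skeletal category of indecomposable objects, with Nakayama automorphism $\hn$. An automorphism $\phi$ of $\hL$ is \emph{admissible} if its non-zero powers fix no object. The algebra $\hL/\phi$ is then called an \emph{orbit algebra}. A choice of representatives $x,y$ of the $\phi$-orbits gives it the \emph{covering grading}
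\[
(\hL/\phi)_j=\bigoplus_{x,y}\Hom_{\hL}(x,\phi^jy).
\]
We call $\phi$ \emph{positive} if $\phi^s$ and $\hn^r$ agree on objects for some $r,s>0$. If $\La$ is connected and $\phi$ is admissible, then $\phi$ or $\phi^{-1}$ is positive; see \cite[Remark~3.3]{DI}.

\begin{dfn}
Let $B=\bigoplus_{j\in\Z}B_j$ be a graded algebra. A \emph{positive deformation} of $B$ is an algebra $A=(B,*)$ such that
\[
a*b-ab\in\bigoplus_{n>i+j}B_n\qquad\text{for all } a\in B_i,\ b\in B_j.
\]
Thus $A$ is filtered by the subspaces $F^j=\bigoplus_{n\ge j}B_n$, and $\gr A=B$.
\end{dfn}

For $\La$ of finite global dimension, let $\nu$ be the Serre functor of $\Db(\La)$. Put $\nu_d=\nu\circ[-d]$ and $\U_d(T)=\add\{\nu_d^iT\mid i\in\Z\}$. The algebra $\La$ is \emph{$\nu_d$-finite} if some positive power of $\nu_d$ maps $\mathcal D^{\ge0}(\La)$ into $\mathcal D^{\ge1}(\La)$. This property is derived invariant. We identify $\Db(\La)$ with $\stmod\hL$ by Happel's equivalence.

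\begin{thm}\label{deform}
Let $\La$ be $\nu_d$-finite, and let $T\in\Db(\La)$ be a tilting complex with $\gldim\End(T)\le d$. Let $\phi$ be a positive automorphism of $\hL$ that preserves $\U_d(T)$. Then every positive deformation of $\hL/\phi$ is self-injective and $d$-representation-finite.
\end{thm}

The undeformed case is \cite[Theorem~2.6]{DI}, which is used in the proof.

\subsection{Applications}

The following criterion is essentially known; compare \cite{Ch} and \cite[Section~3]{Kr}.

\begin{prop}\label{criterion}
A basic self-injective algebra is an orbit algebra if and only if it has a $\Q_{\ge0}$-grading whose socle is concentrated in degree $1$.
\end{prop}

A $\Z$-grading of a basic algebra $A$ is \emph{trivial} if there are a complete set of primitive orthogonal idempotents $e_v$ and integers $n_v$ such that each $e_uAe_v$ is concentrated in degree $n_u-n_v$. We call $A$ \emph{ungradable} if all its $\Z$-gradings are trivial.

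\begin{thm}\label{ungradable}
For every $d\ge2$ there is a basic, connected, ungradable, $d$-representation-finite self-injective algebra. It can be chosen with $14$ simple modules if $d=2$, and with $5^{d-1}$ simple modules if $d\ge3$.
\end{thm}

\begin{cor}\label{notstable}
The algebras in Theorem~\ref{ungradable} are not stably equivalent of Morita type to any orbit algebra.
\end{cor}

Let $T_n(\La)=\hL/\hn^n$ denote the $n$-fold trivial extension of $\La$.

\begin{thm}\label{notclosed}
Let $\La=kA_7\otimes kA_7$, with linear orientations, and let $n\ge2$. Then $T_n(\La)$ is derived equivalent to a basic self-injective algebra that is not an orbit algebra.
\end{thm}

This algebra $\La$ is fractionally Calabi--Yau of global dimension $2$. So, given $d\ge2$, the algebra $T_n(\La)$ is $d$-representation-finite for infinitely many $n$ \cite[Corollary~2.9]{DI}. A derived equivalence between self-injective algebras induces a stable equivalence of Morita type \cite{Ri}, and therefore preserves $d$-representation-finiteness. Hence Corollary~\ref{notstable} and Theorem~\ref{notclosed} together give Theorem~\ref{main}.

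\subsection{Notation and quoted results}

Modules over a category are contravariant functors. An automorphism $\phi$ acts on them by $\phi_*X=X\circ\phi^{-1}$. We write $\Hom^*(X,Y)=\bigoplus_m\Hom(X,Y[m])$. We use the following results.

\begin{itemize}
\item[(R1)] The equivalence $\Db(\La)\simeq\stmod\hL$ is the identity on $\La$-modules, and $\hn_*\simeq\nu\circ[1]$. See \cite[Section~2]{DI}.

\item[(R2)] A generator-cogenerator $M$ with $\Ext^i(M,M)=0$ for $0<i<d$ is $d$-cluster-tilting if and only if $\gldim\End(M)\le d+1$. See \cite[Proposition~3.9]{DI}.

\item[(R3)] Let $H$ be $e$-representation-finite of global dimension $e$. Then $H$ is $\nu_e$-finite, and $\U_e(H)$ is stable under $[e]$. Let $\Gamma$ be the stable endomorphism algebra of the basic $e$-cluster-tilting $H$-module. Then $\Gamma$ is $\nu_{e+1}$-finite, $\gldim\Gamma\le e+1$, and $\ind\U_e(H)\simeq\widehat\Gamma$. The autoequivalence $\nu_e$ of $\U_e(H)$ induces $\nu_{e+1}$ on $\stmod\widehat\Gamma\simeq\Db(\Gamma)$. See \cite{Iy,IO} and \cite[proof of Corollary~2.12]{DI}.

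\item[(R4)] Let $Q_1,\dots,Q_e$ be Dynkin quivers with the same Coxeter number $2\ell$, each oriented invariantly under the canonical involution of its diagram. Then $\tau^{1-\ell}kQ_s\simeq D(kQ_s)$, and $\bigotimes_skQ_s$ is $e$-representation-finite of global dimension $e$ \cite{HI}.

\item[(R5)] A stable equivalence of Morita type between self-injective algebras without simple blocks induces an isomorphism between the identity components $\Out^0$ of their outer automorphism groups, as algebraic groups \cite{Ro}.
\end{itemize}

The radical of a $\Z$-graded algebra is homogeneous, and the part of degree zero contains a complete set of primitive orthogonal idempotents \cite{GG}. After conjugating the grading by a unit, we may assume that this is any prescribed such set $\{e_v\}$. To \emph{shift} the grading means to add $n_u-n_v$ to all degrees in $e_uAe_v$, for some integers $n_v$.

\section{Proofs of the general results}\label{proofs}

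\subsection{Lemmata}

The first two lemmas are standard in deformation theory. In both, $A$ is a positive deformation of a graded algebra $B$, and filtrations of modules are finite and decreasing.

\begin{lma}\label{filtered}
Let $X$ and $Y$ be filtered $A$-modules.
\begin{enumerate}
\item If $\Ext^i_B(\gr X,\gr Y)=0$, then $\Ext^i_A(X,Y)=0$.
\item If $\Ext^1_B(\gr X,\gr Y)=0$, then $\gr\Hom_A(X,Y)=\Hom_B(\gr X,\gr Y)$.
\item We have $\gldim A\le\gldim B$. If $B$ is self-injective, then so is $A$.
\end{enumerate}
\end{lma}

\begin{proof}
The Hochschild cochain complex of $A$ with values in $\Hom_k(X,Y)$ computes $\Ext_A^*(X,Y)$. Each term has a finite filtration, and the associated graded complex computes $\Ext_B^*(\gr X,\gr Y)$. Subtracting coboundaries, one leading term at a time, proves (a).

For (b), lift a homogeneous $B$-homomorphism to a linear map $f$. The leading term of the coboundary of $f$ is a $1$-cocycle of the graded complex. It can therefore be removed by adding to $f$ a map of higher degree. After finitely many steps, $f$ is $A$-linear.

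Every $A$-module $X$ has a filtration, for example $X\cdot F^j$. So (c) follows from (a).
\end{proof}

\begin{lma}\label{lift}
Let $X$ be a graded $B$-module with $\Ext^2_B(X,X)_j=0$ for all $j>0$. Then $X\simeq\gr\widetilde X$ for some filtered $A$-module $\widetilde X$.
\end{lma}

\begin{proof}
Consider bilinear maps $\circ\colon X\times A\to X$ that agree with the action of $B$ up to terms of higher degree. The lowest non-zero component of $(x\circ a)\circ b-x\circ(a*b)$ has some degree $j>0$. It is a Hochschild $2$-cocycle of $B$ with values in $\End_k(X)$, and hence a coboundary. Adding a suitable term of degree $j$ to $\circ$ removes it. Degrees are bounded, so we reach an associative action. The unit of $A$ then acts as a unipotent idempotent, that is, as the identity.
\end{proof}

\begin{lma}\label{inner}
Let $C$ be a basic self-injective algebra, and let $\xi$ be an inner derivation that kills the idempotents $e_v$. Then there are scalars $w_v$ such that $\xi$ acts as $w_u-w_v$ on $e_u(\rad^iC/\rad^{i+1}C)e_v$ and on $e_u(\operatorname{soc}C)e_v$. In particular, the eigenvalues of $\xi$ on the socle have sum zero.
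\end{lma}

\begin{proof}
Write $\xi=[w,-]$. Since $w$ commutes with each $e_v$, we have $w\equiv\sum_vw_ve_v$ modulo the radical. This gives the first assertion. The socle is a sum of one-dimensional spaces $e_u(\operatorname{soc}C)e_{\sigma u}$, where $\sigma$ is the Nakayama permutation. This gives the second.
\end{proof}

\subsection{Proof of Theorem~\ref{deform}}

Put $B=\hL/\phi$ and $\U=\U_d(T)$, and let $F_*$ be the push-down functor. By \cite[Theorem~2.6]{DI}, the algebra $B$ has a graded $d$-cluster-tilting module $M=B\oplus\bigoplus_XF_*X$, where $X$ runs through the finitely many $\phi_*$-orbits in $\ind\U$. By \cite[Lemma~3.5]{DI},
\[
\Ext^2_B(F_*X,F_*X)_j=\Hom_{\Db(\La)}(X,\phi_*^jX[2]).
\]
We claim that this vanishes for $j>0$. For $d\ge3$ this is clear, because $\phi_*^jX\in\U$.

Let $d=2$, and suppose the claim fails for some $X$ and $j>0$. By Serre duality there is a non-zero map $\phi_*^jX\to\nu_2X$. Use $T$ to identify $\Db(\La)$ with $\Db(\La')$, where $\La'=\End(T)$. Since $\gldim\La'\le2$, the functor $\nu_2$ preserves $\mathcal D^{\ge0}(\La')$. As $\nu_2T\in\mathcal D^{\ge2}(\La')$, we obtain $\Hom(T,\nu_2^nT)=0$ for all $n>0$. So each object of $\ind\U$ lies in $\add\nu_2^{-n}T$ for a unique $n$, and non-zero maps never decrease $n$.

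The functor $\phi_*$ commutes with $\nu_2$, and there are finitely many $\nu_2$-orbits in $\ind\U$. Hence $\phi_*^aX\simeq\nu_2^cX$ for some $a>0$ and $c\in\Z$. Translates of our non-zero map form a chain
\[
\nu_2^{jc}X\simeq\phi_*^{ja}X\to\phi_*^{j(a-1)}\nu_2X\to\dots\to\nu_2^aX,
\]
and so $jc\ge a>0$. Therefore the objects $\phi_*^{am}X\simeq\nu_2^{cm}X$, for $m\ge0$, all lie in $\mathcal D^{\ge N}(\La)$ for a single integer $N$.

On the other hand, $\phi$ is positive. So, for large $m$, every composition factor of the $\hL$-module $\phi_*^{am}X$ has the form $\hn_*^iS$, where $S$ is a simple $\La$-module and $i>|N|$. By (R1), we have $\hn_*^iS\simeq\nu^iS[i]\in\mathcal D^{\le-i}(\La)$. Thus $\phi_*^{am}X$ lies in $\mathcal D^{<N}(\La)$ as well, and is zero. This contradiction proves the claim.

Now let $A$ be a positive deformation of $B$. It is self-injective by Lemma~\ref{filtered}(c). By the claim and Lemma~\ref{lift}, each $F_*X$ lifts to a filtered $A$-module. Let $\widetilde M$ be the direct sum of these lifts and $A$, so that $\gr\widetilde M=M$. Lemma~\ref{filtered}(a) gives $\Ext^i_A(\widetilde M,\widetilde M)=0$ for $0<i<d$. Since $d\ge2$, Lemma~\ref{filtered}(b) shows that $\End_A(\widetilde M)$ is a positive deformation of $\End_B(M)$. Its global dimension is then at most $d+1$, by Lemma~\ref{filtered}(c). By (R2), the module $\widetilde M$ is $d$-cluster-tilting.\qed

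\subsection{Proofs of other results}

\begin{proof}[Proof of Proposition~\ref{criterion}]
For necessity we follow \cite{Kr}. Define $\ell(\hn^ix)=i$ for $x\in\La$. Non-zero morphisms of $\hL$ raise $\ell$ by $0$ or $1$. An admissible $\phi$ commutes with $\hn$ on objects, so for some $m>0$ we have $\phi^mx=\hn^{s(x)}x$ for all $x$. If $\Hom(x,y)\ne0$, then applying all powers of $\phi^m$ shows that $s(x)=s(y)$. Put $f=\frac1m\sum_{i=0}^{m-1}\ell\circ\phi^i$, and give a non-zero morphism $x\to y$ the degree $f(y)-f(x)$. This degree lies in $[0,1]$, is $\phi$-invariant, and equals $1$ if $y=\hn x$. It defines the required grading of $\hL/\phi$.

Conversely, let $C$ have such a grading, with degrees in $\frac1N\Z$. Consider the covering category with objects $(v,s)$, where $s\in\frac1N\Z$, and morphism spaces $\Hom((u,s),(v,t))=(e_vCe_u)_{t-s}$. Its Nakayama automorphism $\hn$ raises $s$ by $1$, and all degrees lie in $[0,1]$. Let $\La$ be the full subcategory given by $0\le s<1$. It meets each $\hn$-orbit once. Moreover, $\Hom(\La,\hn^i\La)$ is $\La$ for $i=0$, is $D\La$ for $i=1$, and is zero otherwise. So the covering is $\hL$, and $C$ is its orbit algebra under $s\mapsto s+\frac1N$.
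\end{proof}

\begin{proof}[Proof of Corollary~\ref{notstable}]
The $\Z$-gradings of an algebra $A$ are the cocharacters of $\Aut(A)$, and trivial gradings give inner automorphisms. Every torus in $\Out^0(A)$ is the image of a torus in $\Aut(A)$. So $\Out^0(A)$ contains no non-trivial torus if $A$ is ungradable.

An orbit algebra $C$ has a $\Z$-grading with socle in positive degree, by Proposition~\ref{criterion}. The derivation given by multiplication by the degree is not inner, by Lemma~\ref{inner}. Hence $\Out^0(C)$ contains a non-trivial torus. Now apply (R5).
\end{proof}

\section{Ungradable algebras}\label{examples}

This section proves Theorem~\ref{ungradable}.

\subsection{The case $d\ge3$}

Let $\cM$ be the mesh category of $\Z A_5$. Its objects are the pairs $(i,t)$ with $1\le i\le5$ and $i+t$ even, and its arrows are $(i,t)\to(i\pm1,t+1)$. The two paths from $(i,t)$ to $(i,t+2)$ are equal, where a missing path counts as zero. The space
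\[
\Hom\big((i,t),(i+p-q,\,t+p+q)\big)
\]
is one-dimensional if $0\le p\le5-i$ and $0\le q\le i-1$, and is zero otherwise. In the first case, all paths give the same basis element. In particular, morphisms of length greater than $4$ vanish. We use the automorphisms
\[
\tau^{-1}(i,t)=(i,t+2),\qquad G(i,t)=(6-i,t+2).
\]
The \emph{level} of $(i,t)$ is $\lfloor t/2\rfloor$. The objects of level $0$ form the path algebra $kQ$ of a bipartite quiver of type $A_5$, and $\cM\simeq\ind\Db(kQ)$. Let $z_x\colon x\to\tau^{-1}x$ be the class of a path of length two. The relations show that $z$ is a natural transformation. It commutes with $\tau$, and is non-zero on level $0$.

\begin{lma}\label{derivation}
There are linear maps $\delta\colon\Hom(x,y)\to\Hom(x,Gy)$, for $x,y\in\cM$, with
\[
\delta(gf)=\delta(g)f+G(g)\delta(f),\qquad \delta(Gf)=-G\delta(f),
\]
such that the restriction of $\delta$ to level $0$ is not an inner derivation.
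\end{lma}

\begin{proof}
For each arrow $\alpha\colon x\to y$, the space $\Hom(x,Gy)$ is one-dimensional. Suppose that $\alpha$ starts at time $t$ and joins the rows $r$ and $r+1$. Let $\delta(\alpha)$ be $b(r,t)$ times the basis element, where $b$ has period $4$ in $t$ and is given by
\[
\begin{array}{c|rrrr}
&t=0&t=1&t=2&t=3\\\hline
r=2&1&-1&0&0\\
r=3&0&0&-1&1
\end{array}
\qquad\text{and } b(r,t)=0\text{ for }r\ne2,3.
\]
Extend $\delta$ to paths by the Leibniz rule. A path $(i,t)\to(i,t+2)$ using the rows $r$ and $r+1$ is sent to $b(r,t)+b(r,t+1)$ times the basis element of $\Hom((i,t),(6-i,t+4))$. So $\delta$ respects the relations provided that
\[
b(i,t)+b(i,t+1)=b(i-1,t)+b(i-1,t+1)\qquad\text{for } i+t\text{ even}.
\]
Both sides are zero, except when $i=3$. In that case both are $-1$ for $t=1$, and both are $1$ for $t=3$. The identity $b(5-r,t+2)=-b(r,t)$ gives $\delta G=-G\delta$.

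The space $\Hom((i,t),G(i,t))$ is non-zero only for $i=2,3,4$. Hence the coefficients of an inner derivation on the four arrows of level $0$ have the form
\[
(b_1,b_2,b_3,b_4)=(-w_2,\ w_3-w_2,\ w_3-w_4,\ -w_4).
\]
They satisfy $b_1-b_2+b_3-b_4=0$. The coefficients $(0,1,0,0)$ of $\delta$ do not.
\end{proof}

Put $e=d-1\ge2$ and $H=(kQ)^{\otimes e}$. By (R4), the algebra $H$ is $e$-representation-finite of global dimension $e$, and each $\tau^{-n}kQ$ has cohomology in a single degree. The K\"unneth formula therefore identifies $\ind\U_e(H)$ with the full subcategory $\cS$ of $\cM^{\otimes e}$ on those tuples whose entries all have the same level. The automorphism
\[
\phi=G\otimes G\otimes\tau^{-1}\otimes\dots\otimes\tau^{-1}
\]
of $\cS$ raises the level by one. It is positive, since $\phi^4$ and $\hn^2$ agree on objects.

By (R3), we have $\cS\simeq\widehat\Gamma$, where $\Gamma$ is the full subcategory on the levels $1$ and $2$. Also by (R3), the subcategory $\U_d(\Gamma)$ is generated by the translates of the projective $\Gamma$-modules under powers of $\nu_e$. Its indecomposable objects are thus the restrictions of $\Hom_\cS(-,x)$ to two consecutive levels containing $x$, extended by zero. These are permuted by $\phi_*$. So Theorem~\ref{deform} applies to
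\[
B=\cS/\phi=B_0\oplus B_1\oplus B_2,\qquad B_0=H,
\]
where we take the objects of level $0$ as representatives.

For composable morphisms $f=\bigotimes_sf_s\colon x\to y$ and $g=\bigotimes_sg_s\colon y\to w$ of $\cS$, define $\mu(g,f)\colon x\to\phi w$ by
\[
\mu(g,f)=G(g_1)\delta(f_1)\ \otimes\ \delta(g_2)f_2\ \otimes\ \bigotimes_{s\ge3}z\,g_sf_s.
\]
The two signs from Lemma~\ref{derivation} cancel, so $\mu(\phi g,\phi f)=\phi\mu(g,f)$. Hence $\mu$ induces a bilinear map of degree $1$ on $B$. Put $g*f=gf+\mu(g,f)$.

\begin{prop}
The algebra $A=(B,*)$ is a positive deformation of $B$, and it is ungradable.
\end{prop}

\begin{proof}
Let $f,g,h$ be composable. Put
\[
\alpha=G(h_1g_1)\delta(f_1),\quad \beta=G(h_1)\delta(g_1)f_1,\quad
\beta'=G(h_2)\delta(g_2)f_2,\quad \gamma'=\delta(h_2)g_2f_2.
\]
Omitting the common tensor factors $z\,h_sg_sf_s$, we have
\[
\phi(h)\mu(g,f)+\mu(h,gf)=\alpha\otimes\beta'+(\alpha+\beta)\otimes\gamma'
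=\beta\otimes\gamma'+\alpha\otimes(\beta'+\gamma')=\mu(h,g)f+\mu(hg,f).
\]
The map $\delta$ kills identities and raises length by $2$. So the first tensor factors of $\mu(\phi h,\mu(g,f))$ and of $\mu(\mu(h,g),f)$ have length at least $5$, and both terms vanish. Thus $*$ is associative, with the same vertex idempotents as $B$.

The square-zero extension $A/F^2\to H$ is classified by the class of $\mu$ in $\HH^2(H,B_1)$. Up to sign, this class is the external product $[\delta]\times[\delta]\times[z]\times\dots\times[z]$. It is non-zero by Lemma~\ref{derivation} and the K\"unneth formula. Consequently,
\begin{equation}\label{nosection}
\text{the algebra homomorphism } A\to A/F^1=H \text{ has no section.}
\end{equation}

Now give $A$ any $\Z$-grading, with the vertex idempotents in degree zero. Every morphism of $\cM$ from level $0$ to level $1$ is a combination of paths through arrows from time $1$ to time $2$. Hence the ideal $F^1$ is generated by all morphisms of $A$ from a vertex with all entries at time $1$ to a vertex with all entries at time $0$. It follows that $F^1$ and $F^2=(F^1)^2$ are homogeneous.

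The induced grading of $H$ assigns degrees to the arrows, with equal sums along the two sides of each commutative square. A product of trees is simply connected. So, after a shift, $H$ is concentrated in degree zero. The homogeneous components of $F^1/F^2=B_1$ are then $H$-bimodule summands.

The bimodule $B_1$ is indecomposable. Indeed, as an $H$-module it is the direct sum of the objects of level $1$, so its endomorphism algebra is $H$, acting through $\phi$. Its bimodule endomorphisms therefore form the centre of $H$, which is $k$.

Thus $F^1/F^2$ lies in a single degree $c$, and $F^2$ lies in degree $2c$. If $c\ne0$, then the part of $A$ of degree zero maps isomorphically onto $H$, contrary to \eqref{nosection}. So $c=0$, and the grading is trivial.
\end{proof}

Together with Theorem~\ref{deform}, this proves Theorem~\ref{ungradable} for $d\ge3$.

\subsection{The case $d=2$: the orbit algebra}

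For $r\in\{3,4\}$, let $\cA_r$ be the category whose objects are the integer tuples $I=(i_1,\dots,i_r)$ with $i_1<\dots<i_r<i_1+8$. The space $\Hom(I,J)$ has one basis element if
\begin{equation}\label{interlace}
i_1\le j_1<i_2\le j_2<\dots<i_r\le j_r<i_1+8,
\end{equation}
and is zero otherwise. A composite of basis elements is the basis element of its Hom-space, whenever that space is non-zero. The objects with $i_1=0$ form a higher Auslander algebra $H_r$ of type $A$. We need the following facts from \cite[Section~6]{Iy} and \cite[Sections~3 and~6]{OT}; see also \cite{JK}.

\begin{itemize}
\item The algebra $H_r$ is $(r-1)$-representation-finite of global dimension $r-1$, and $\cA_r\simeq\ind\U_{r-1}(H_r)$. The algebra $\Gamma$ attached to $H_3$ in (R3) is $H_4$.
\item We have $\nu_{r-1}I=(i_1-1,\dots,i_r-1)$ and $I[r-1]=(i_2,\dots,i_r,i_1+8)$. Moreover, $\Hom(I,J[m])=0$ unless $r-1$ divides $m$. Thus an $r$-element subset of $\Z/8\Z$ determines an object up to shift.
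\item Given an $(r+1)$-element subset of $\Z/8\Z$, each of its $r$-element subsets lies in the thick subcategory generated by the others.
\item The arrows of $\cA_r$ are $I\to I+\eps_s$, where $\eps_s$ is a unit vector. The relations say that the two paths $I\to I+\eps_s+\eps_{s'}$ are equal for $s\ne s'$, where a missing path counts as zero.
\end{itemize}

Write $\cA=\cA_3\simeq\widehat{H_4}$ and $|I|=i_1+i_2+i_3$. Indices $s$ are read cyclically, with $i_4=i_1+8$. A \emph{square} consists of four objects $I$, $I+\eps_s$, $I+\eps_{s'}$, $I+\eps_s+\eps_{s'}$ with $s\ne s'$. By \eqref{interlace}, its two paths are non-zero in $\cA$.

\begin{lma}\label{simply}
Any two paths in $\cA$ with the same endpoints are related by a sequence of flips across squares. Moreover, suppose that a function from the arrows to an abelian group has equal sums along the two sides of each square. Then it has the form $(I\to I')\mapsto f(I')-f(I)$.
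\end{lma}

\begin{proof}
Let $I\le J$ componentwise, with $I\ne J$, and choose $s$ with $i_s<j_s$. If $I+\eps_s$ is not an object, then $i_{s+1}=i_s+1<j_{s+1}$, and we replace $s$ by $s+1$. This cannot happen three times. So there is an arrow $I\to I'$ with $I'\le J$, and by induction there is a path from $I$ to $J$.

The objects are closed under componentwise maxima. Hence two different first steps from $I$ towards $J$ span a square lying below $J$. The first assertion follows by induction on the length. The second follows from the first, since any two objects have a common upper bound.
\end{proof}

In particular, an autoequivalence of $\cA$ is determined up to isomorphism by its action on objects. Define an automorphism of $\cA$ by
\[
\psi(I)=(i_3-5,\ i_1+3,\ i_2+3).
\]
It raises $|I|$ by one, and permutes the three directions cyclically. We have
\[
\psi^3(I)=I+(1,1,1)=\nu_2^{-1}I,\qquad \psi^5(I)=(i_2-1,\ i_3-1,\ i_1+7)=\hn I.
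\]
Put $\phi=\psi^2$ and $B=\cA/\phi$. The automorphism $\phi$ is positive, and $B$ has $14$ vertices. Since $\phi=\hn\circ\psi^{-3}$, it follows from (R1) and (R3) that
\begin{equation}\label{phi}
\phi_*\simeq\nu[1]\circ\nu_3\simeq\nu_2^2\circ[2]\qquad\text{on }\Db(H_4).
\end{equation}

The next lemma is a small case of a known connection between higher Auslander algebras of type $A$ and rational Dyck paths. The idea for the tilting complex is that of Xing \cite{Xi}. We include a full verification.

\begin{lma}\label{A7D5}
The algebra $H_4$ is derived equivalent to $kA_7\otimes kD_5$.
\end{lma}

\begin{proof}
Let $P\in\Db(H_4)$ be the direct sum of the objects
\[
a=0123,\quad b=0124,\quad c=0125,\quad c'=0134,\quad u=0135
\]
of $\cA_4$. We show that $T=\bigoplus_{s=0}^6\nu^sP$ is a tilting complex.

\emph{Vanishing.} Up to shift, $\nu$ subtracts $1$ from a subset of $\Z/8\Z$. Let $I$ and $J$ be summands of $P$, and suppose that $\Hom^*(I,\nu^sJ)\ne0$. By \eqref{interlace}, the set $J\subset\Z/8\Z$ contains $s$, at least two of $s,s+1,s+2$, and at least three of $s,\dots,s+4$. The first condition fails for $s=6,7$, the second for $s=5$, and the third for $s=2,3,4$. So
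\[
\Hom^*(P,\nu^sP)=0\qquad\text{unless } s\equiv0,1\pmod 8.
\]
By \eqref{interlace}, the space $\Hom^*(P,P)$ is concentrated in degree zero. By Serre duality, so is $\Hom^*(P,\nu P)=D\End(P)$. Hence $\Hom^*(T,T)$ is concentrated in degree zero, and $\End(T)$ is the replicated algebra with seven copies of $\End(P)$.

\emph{Generation.} Twenty summands of $T$ contain the element $7$. Omitting that element, they are
\begin{gather*}
012,\ 016,\ 056,\ 456,\quad 013,\ 026,\ 156,\ 345,\quad 014,\ 036,\ 256,\ 234,\\
023,\ 126,\ 045,\ 346,\quad 024,\ 136,\ 145,\ 235.
\end{gather*}
Let $K$ be one of the other fifteen summands. If three of the triples in $K$, with $7$ adjoined, lie in $\thick T$, then so does the fourth. Reading row by row, we obtain
\[
\begin{array}{lllll}
0123\Rightarrow123,&0124\Rightarrow124,&3456\Rightarrow356,&2345\Rightarrow245,&0456\Rightarrow046,\\
1456\Rightarrow146,&0156\Rightarrow015,&0256\Rightarrow025,&0125\Rightarrow125,&0346\Rightarrow034,\\
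0345\Rightarrow035,&0134\Rightarrow134,&0135\Rightarrow135,&2356\Rightarrow236,&2346\Rightarrow246.
\end{array}
\]
So all $35$ subsets containing $7$ lie in $\thick T$. Up to shift, they are the summands of $\nu_3H_4$. Thus $T$ is tilting.

\emph{The derived type.} By \cite[Corollary~1.3]{La}, the replicated algebra with $n$ copies of an algebra $E$ of finite global dimension is derived equivalent to $kA_n\otimes E$. Tensor products respect derived equivalence \cite{Ri}. So it remains to show that $\End(P)$ is derived equivalent to $kD_5$.

The non-zero maps between distinct summands of $P$ are
\[
a\to b,c,\qquad b\to c,c',u,\qquad c\to u,\qquad c'\to u.
\]
Let $a'$ be the cone of $a\to c$, and $b'$ the cone of $b\to c\oplus c'$. The long exact sequences give
\[
\Hom^*(a,b')=0,\qquad \Hom^*(a',c\oplus c')=0,\qquad \Hom^*(b',c\oplus c'\oplus a')=0,\qquad\Hom^*(b',u)=k.
\]
It follows that $c\oplus a'\oplus b'\oplus c'\oplus u$ is a tilting object of $\thick P$. Its endomorphism algebra is the path algebra of the quiver with arrows $c\to a'\to b'\to u$ and $c'\to b'$, which has type $D_5$.
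\end{proof}

Both $A_7$ and $D_5$ have Coxeter number $8$. By Lemma~\ref{A7D5} and (R4), there is a tilting complex $T'\in\Db(H_4)$ whose endomorphism algebra is $2$-representation-finite of global dimension $2$. By (R3), the algebra $H_4$ is therefore $\nu_2$-finite, and $\U_2(T')$ is stable under $[2]$. By \eqref{phi}, it is stable under $\phi_*$. Theorem~\ref{deform} now gives the following.

\begin{prop}\label{B2}
Every positive deformation of $B=\cA/\psi^2$ is self-injective and $2$-representation-finite.
\end{prop}

\subsection{The case $d=2$: the deformation}

We first deform $\bar B=\cA/\psi$, of which $B$ is a double cover. Let $\bar Q$ be its quiver and $V$ the span of the arrows. In this subsection, paths are multiplied in the order in which they are traversed. The algebra $\bar B$ is graded by length, with top degree $5$. Let $\lambda\colon\bar B\to k$ take the value $1$ on the basis elements $I\to\hn I=\psi^5I$, and $0$ on all others. Then $\lambda(xy)=\lambda(yx)$, by \eqref{interlace}.

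Let $\omega\in k\bar Q$ be the sum of the paths $I\to I+(1,1,1)$, each multiplied by the sign of the order in which it takes the three directions. Here $I$ runs through representatives of the $\psi$-orbits. These paths are closed in $\bar Q$, and $\omega$ is invariant under cyclic rotation. Hence
\[
\omega=\sum_aa\,r_a=\sum_ar_a\,a,
\]
where $a$ runs through the arrows. The $r_a$ are linearly independent, and they are the defining relations of $\bar B$. Let $R$ be their span.

\begin{lma}\label{syzygies}
The space $VR\cap RV$ is spanned by the elements $e_v\omega$.
\end{lma}

\begin{proof}
We may work in the quiver of $\cA$, with fixed endpoints $I$ and $J$. In an element of $VR\cap RV$, two paths that differ by a flip have opposite coefficients. A path with two consecutive steps in the same direction has coefficient zero. By Lemma~\ref{simply}, the space has dimension at most one, and it vanishes if a path of the latter kind exists.

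Such a path does exist unless $J-I=(1,1,1)$. Otherwise, the only path from $I$ to $J$ would have steps $s,s',s$ with $s\ne s'$. Then neither $I+\eps_{s'}$ nor $I+2\eps_s$ is an object. The first condition forces $s=s'+1$, and the second forces $s'=s+1$. This is impossible modulo $3$.
\end{proof}

Choose a path $I\to\hn I$. Its image in $\bar Q$ is a closed path of length $5$. Let $\omega'$ be the sum of its five cyclic rotations, so that $\lambda(\omega')=5$. Write $\omega'=\sum_aa\,r'_a=\sum_ar'_a\,a$, and define
\[
\bar A=k\bar Q\big/\big(r_a+r'_a\text{ for all arrows }a;\ V^6\big).
\]

\begin{lma}\label{flat}
The graded algebra associated with the radical filtration of $\bar A$ is $\bar B$.
\end{lma}

\begin{proof}
We must show that the lowest term of any element of the defining ideal lies in the ideal $(R)$. Modulo $(V^6)\subset(R)$, such an element has the form $\sum p\,(r_a+r'_a)\,q$, with $p$ a path and $q$ a scalar multiple of a path. Let $f_m=\sum p\,r_a\,q$ and $g_m=\sum p\,r'_a\,q$, summed over the terms with $|p|+|q|=m$. The components of degrees $2,3,4,5$ are
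\[
f_0,\qquad f_1,\qquad f_2+g_0,\qquad f_3+g_1.
\]
If $f_0=0$, then $g_0=0$, since the $r_a$ are linearly independent. If $f_1=0$, then by Lemma~\ref{syzygies} the corresponding linear relation is a combination of the relations $e_v\sum_a(a\,r_a-r_a\,a)=0$. The $r'_a$ satisfy these too, so $g_1=0$. Hence the lowest term is one of the $f_m$.
\end{proof}

The algebra $\bar A$ is $\Z/2\Z$-graded by the parity of length. Let $A$ be the corresponding double cover. Its quiver is that of $B$, and its relations are the lifts of those of $\bar A$. By Lemma~\ref{flat}, the graded algebra associated with its radical filtration is $B$. Of two parallel paths in this quiver, the longer has the larger covering degree. So $A$ is a positive deformation of $B$. In view of Proposition~\ref{B2}, the next result completes the proof of Theorem~\ref{ungradable}.

\begin{prop}
The algebra $A$ is ungradable.
\end{prop}

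\begin{proof}
Give $A$ a $\Z$-grading with the vertex idempotents in degree zero. The quiver has no multiple arrows, so each arrow acquires a degree from $\rad A/\rad^2A$. The grading descends to $B$, and hence the two sides of each square have the same degree. By Lemma~\ref{simply}, an arrow $I\to I'$ has degree $f(I')-f(I)$, for some function $f$ on the objects of $\cA$. Since $\cA$ is connected, $c=f(\phi I)-f(I)$ is independent of $I$. If $c=0$, the grading is trivial.

Suppose that $c\ne0$. Double the grading, and shift it by the $\phi$-invariant function $2f(I)-c|I|$. Then each arrow $a$ has a homogeneous lift $\tilde a\in A$ of degree $c$. These lifts generate $A$, so $\rad^3A$ has no component of degree $2c$. Therefore the $\tilde a$ satisfy the quadratic relations of $B$ exactly.

The quiver is bipartite, so $\tilde a\equiv a+\delta(a)$ modulo $\rad^5A$, where $\delta(a)$ is a combination of paths of length three. Extend $\delta$ to a derivation of the path algebra. Substitute the $\tilde a$ into the quadratic relations, and use that $r_a=-r'_a$ in $A$. The terms of length four give $\delta(r_a)=r'_a$ in $B$, for both lifts of each relation. Averaging over the covering group, we obtain a derivation $\bar\delta$ of $k\bar Q$ that kills the vertices and satisfies $\bar\delta(r_a)=r'_a$ in $\bar B$.

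We now compute $\lambda(\bar\delta\omega)$ in two ways, using that $r_a=0$ in $\bar B$. The Leibniz rule gives
\[
\lambda(\bar\delta\omega)=\lambda\Big(\sum_aa\,\bar\delta(r_a)\Big)=\lambda(\omega')=5.
\]
Since $\omega$ is cyclically invariant and $\lambda$ is a trace, we also have
\[
\lambda(\bar\delta\omega)=3\,\lambda\Big(\sum_a\bar\delta(a)\,r_a\Big)=0.
\]
This is a contradiction.
\end{proof}

\section{Orbit algebras and derived equivalence}\label{derived}

In this section we prove Theorem~\ref{notclosed}. The idea is to mutate repeatedly with respect to an idempotent subalgebra whose modules move through the covering at two different speeds.

View $\La$ as the incidence algebra of the poset $\{0,\dots,6\}^2$, in such a way that the projective module $P_x$ is supported on $\{y\mid y\ge x\}$. Let $A=T_n(\La)$, graded with the copies of $\La$ in degree $0$ and the copies of $D\La$ in degree $1$.

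\begin{lma}\label{HH1}
We have $\dim\HH^1(A)\le1$.
\end{lma}

\begin{proof}
Since $n\ge2$, each $e_uAe_v$ has dimension at most one. So a derivation that kills the vertices multiplies each arrow by a scalar, and these scalars have equal sums along the two sides of each commutative square. The quiver consists of $n$ grids, joined in a cycle by single arrows. Modulo inner derivations, the scalars therefore vanish on all arrows but one.
\end{proof}

Let $\La_0$ be the incidence algebra of the subposet $\{a,a'\}<\{b,b'\}<\{c,c'\}$, where
\[
a=(1,2),\quad a'=(2,1),\quad b=(3,4),\quad b'=(4,3),\quad c=(5,6),\quad c'=(6,5).
\]
Let $\epsilon\in A$ be the idempotent given by all copies of these six vertices. Then $B=\epsilon A\epsilon=T_n(\La_0)$ is connected and self-injective, and $\epsilon A$ is stable under the Nakayama functor. Let $P$ be the projective $A$-module at a copy of the vertex $(0,2)$. This vertex lies above none of the six, and below all of them except $a'$. So $X=P\epsilon$ is the projective $\La_0$-module $P_a$, concentrated in one degree.

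\begin{lma}\label{spread}
For $r>0$, the graded $B$-module $\Omega^{-6r}X$ is non-zero in two degrees that differ by $r$.
\end{lma}

\begin{proof}
Let $E_1$ be the constant representation of the six-element poset. Its projective resolution is the cellular chain complex of the $2$-sphere,
\[
P_c\oplus P_{c'}\to P_b\oplus P_{b'}\to P_a\oplus P_{a'}.
\]
Applying the Nakayama functor gives $\nu E_1\simeq E_1[2]$.

Let $E_2$ be the cokernel of a map $P_b\oplus P_{b'}\to P_a\oplus P_{a'}$ given by an invertible matrix with no zero entries. It is a homogeneous simple regular module over the quiver of type $\widetilde A_3$ on the vertices $a,a',b,b'$. The injective $\La_0$-modules at these four vertices are supported on this quiver. Hence $\nu E_2\simeq E_2[1]$.

By (R1), we get $\hn_*^{2r}E_1\simeq E_1[6r]$ and $\hn_*^{3r}E_2\simeq E_2[6r]$ in $\stmod\widehat{\La_0}$. Now $\Hom(X,E_i)\ne0$ for $i=1,2$. So $\Omega^{-6r}X=X[6r]$ has non-zero maps to both $\hn_*^{2r}E_1$ and $\hn_*^{3r}E_2$. These modules are concentrated in single degrees, which differ by $r$.
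\end{proof}

\begin{proof}[Proof of Theorem~\ref{notclosed}]
Put $Y_0=(1-\epsilon)A$. In the homotopy category of projective $A$-modules, define $Y_m$ inductively by triangles
\[
Y_m\to Q_m\to Y_{m+1}\to Y_m[1],
\]
where the first map is a minimal left $\add\epsilon A$-approximation. We choose these maps homogeneous, separately for each indecomposable summand. By \cite{AI}, the complex $T^{(m)}=\epsilon A\oplus Y_m$ is basic and silting. It is stable under the Nakayama functor, by uniqueness of minimal approximations. Hence it is tilting, and $C=\End(T^{(m)})$ is a graded basic self-injective algebra that is derived equivalent to $A$. We have $\epsilon C\epsilon=B$ as graded algebras. As $\epsilon A$ is stable under the Nakayama functor, the socle of $\epsilon C$ is the socle of $B$, and so lies in degree $1$.

Since the $T^{(m)}$ are tilting, applying $\Hom(\epsilon A,-)$ to the triangles gives short exact sequences of graded $B$-modules with projective middle terms. Let $y$ be the vertex of $C$ that comes from $P$. Then $e_yC\epsilon$ is isomorphic to $\Omega^{-m}X$, up to projective summands. Take $m=6r$ with $r>6n+1$. By Lemma~\ref{spread}, the space $e_yC\epsilon$ is non-zero in two degrees that differ by $r$.

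Suppose that $C$ is an orbit algebra. By Proposition~\ref{criterion}, it has a second grading, with degrees in $[0,1]$ and socle in degree $1$. We may assume that the same idempotents have degree zero in both gradings. Let $\xi$ and $\xi'$ be the derivations that multiply by the first and the second degree, respectively. The argument of Lemma~\ref{inner}, applied to the socle of $\epsilon C$, shows that $\xi$ is not inner. By Lemma~\ref{HH1} and the derived invariance of $\HH^1$, the derivation $\xi'-\kappa\xi$ is inner for some scalar $\kappa$. Summing its eigenvalues on the socle of $\epsilon C$ gives $\kappa=1$.

By Lemma~\ref{inner}, there are scalars $w_v$ such that the two sets of degrees on $e_uCe_v$ differ by $w_u-w_v$. If $u,v$ are vertices of $B$ with $e_uBe_v\ne0$, then both sets lie in $[0,1]$, and so $|w_u-w_v|\le1$. Since $B$ is connected and has $6n$ vertices, $|w_u-w_v|\le6n$ for all its vertices $u,v$. Hence the degrees of $e_yC\epsilon$ in the first grading lie in an interval of length $6n+1$. This contradicts the choice of $r$.
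\end{proof}

\section{Open problems}\label{open}

The algebras constructed here are obtained from orbit algebras by deformation or by derived equivalence. We do not know how far these two operations reach.

\begin{question}
Let $A$ be a $d$-representation-finite self-injective algebra that has a $\Q$-grading with socle in degree $1$. Is $A$ derived equivalent to an orbit algebra?
\end{question}

\begin{question}
Is every basic $2$-representation-finite self-injective algebra without simple blocks derived equivalent to a positive deformation of a $2$-representation-finite orbit algebra?
\end{question}

\begin{thebibliography}{CDIM}

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, Silting mutation in triangulated categories, \emph{J. London Math. Soc.} 85 (2012), 633--668.

\bibitem[BES]{BES} J.~Bia{\l}kowski, K.~Erdmann and A.~Skowro\'nski, Deformed preprojective algebras of generalized Dynkin type, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2625--2650.

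\bibitem[BLR]{BLR} O.~Bretscher, C.~L\"aser and C.~Riedtmann, Self-injective and simply connected algebras, \emph{Manuscripta Math.} 36 (1981/82), 253--307.

\bibitem[CDIM]{CDIM} A.~Chan, E.~Darp\"o, O.~Iyama and R.~Marczinzik, Periodic trivial extension algebras and fractionally Calabi--Yau algebras, arXiv:2012.11927.

\bibitem[Ch]{Ch} X.-W.~Chen, Graded self-injective algebras ``are'' trivial extensions, \emph{J. Algebra} 322 (2009), 2601--2606.

\bibitem[DI]{DI} E.~Darp\"o and O.~Iyama, $d$-representation-finite self-injective algebras, \emph{Adv. Math.} 362 (2020); arXiv:1702.01866.

\bibitem[EH]{EH} K.~Erdmann and T.~Holm, Maximal $n$-orthogonal modules for selfinjective algebras, \emph{Proc. Amer. Math. Soc.} 136 (2008), 3069--3078.

\bibitem[Ge]{Ge} M.~Gerstenhaber, On the deformation of rings and algebras III, \emph{Ann. of Math.} 88 (1968), 1--34.

\bibitem[GG]{GG} R.~Gordon and E.~L.~Green, Graded Artin algebras, \emph{J. Algebra} 76 (1982), 111--137.

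\bibitem[HI]{HI} M.~Herschend and O.~Iyama, $n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras, \emph{Bull. London Math. Soc.} 43 (2011), 449--466.

\bibitem[HZ]{HZ} Z.~Hua and G.~Zhou, Quasi-homogeneity of potentials, \emph{J. Noncommut. Geom.} 15 (2021).

\bibitem[Iy]{Iy} O.~Iyama, Cluster tilting for higher Auslander algebras, \emph{Adv. Math.} 226 (2011), 1--61.

\bibitem[IO]{IO} O.~Iyama and S.~Oppermann, Stable categories of higher preprojective algebras, \emph{Adv. Math.} 244 (2013), 23--68.

\bibitem[JK]{JK} G.~Jasso and J.~K\"ulshammer, Higher Nakayama algebras I: Construction, \emph{Adv. Math.} 351 (2019), 1139--1200.

\bibitem[Kr]{Kr} T.~Kringeland, Non-orbit $3$-representation-finite symmetric algebras, arXiv:2607.18497.

\bibitem[La]{La} S.~Ladkani, On derived equivalences of lines, rectangles and triangles, \emph{J. London Math. Soc.} 87 (2013), 157--176.

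\bibitem[OT]{OT} S.~Oppermann and H.~Thomas, Higher-dimensional cluster combinatorics and representation theory, \emph{J. Eur. Math. Soc.} 14 (2012), 1679--1737.

\bibitem[Ri]{Ri} J.~Rickard, Derived equivalences as derived functors, \emph{J. London Math. Soc.} 43 (1991), 37--48.

\bibitem[Ro]{Ro} R.~Rouquier, Automorphismes, graduations et cat\'egories triangul\'ees, \emph{J. Inst. Math. Jussieu} 10 (2011), 713--751.

\bibitem[Sk]{Sk} A.~Skowro\'nski, Selfinjective algebras: finite and tame type, \emph{Contemp. Math.} 406 (2006), 169--238.

\bibitem[Xi]{Xi} W.~Xing, Replicated algebras derived equivalent to higher Auslander algebras of type $A$, preprint, 2025.

\end{thebibliography}
\end{document}
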